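\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\CF}{{\mc C}_{\mc F}}
\newcommand{\su}{\mathsf u}
\newcommand{\st}{\mathsf s}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{thm-no}{Theorem}
\newtheorem*{cor-no}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Floer theory for Lagrange multipliers]{Floer theory for Lagrange multipliers and the small-scale limit of the vortex equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit $\lambda\to0$ of Floer's equation coupled to a Lagrange multiplier that moves with speed of order $\lambda^2$. This covers the gradient flow of the Rabinowitz action functional, and the symplectic vortex equation on the cylinder for a free circle action or for the standard action on ${\mb C}^n$. Solutions converge to fast-slow orbits, in which Floer cylinders alternate with arcs of periodic orbits. For generic data and small $\lambda$, the isolated solutions are in bijection with the isolated fast-slow orbits, including those that pass through birth-death points. Rabinowitz Floer homology and vortex Floer homology are therefore computed by the bifurcations of ordinary Hamiltonian Floer theory. The main tool is an exchange lemma for Floer's equation that remains valid at degenerate periodic orbits.
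\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a symplectic manifold such that $\omega$ and $c_1(X)$ vanish on $\pi_2(X)$. Put $S^1={\mb R}/{\mb Z}$, and let $H,\mu:S^1\times X\to{\mb R}$ be smooth. On the space ${\mc L}$ of contractible loops we have the action and the averaged constraint,
\[
{\mc A}(u)=-\int_{D^2}\bar u^*\omega+\int_{S^1}H_s(u)\,ds,\qquad \bar\mu(u)=\int_{S^1}\mu_s(u)\,ds,
\]
where $\bar u$ is a disk bounding $u$. Their Lagrange multiplier function
\[
{\mc F}:{\mc L}\times{\mb R}\to{\mb R},\qquad {\mc F}(u,\eta)={\mc A}(u)+\eta\bar\mu(u),
\]
is the Rabinowitz action functional. Choose a compatible almost complex structure $J$, and give the multiplier the metric $\lambda^{-2}d\eta^2$. The negative gradient flow equation, for $u(t,s)$ and $\eta(t)$, is
\begin{equation}\label{rab}
\partial_tu+J\partial_su+\nabla H+\eta\nabla\mu=0,\qquad \eta'=-\lambda^2\bar\mu(u).
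\end{equation}
If $\mu$ generates a circle action that preserves $H$ and $J$, the multiplier can be allowed to depend on $s$. This gives the symplectic vortex equation
\begin{equation}\label{vor}
\partial_tu+J\partial_su+\nabla H+\Psi\nabla\mu=0,\qquad \partial_t\Psi=-\lambda^2\mu(u).
\end{equation}

We study both equations as $\lambda\to0$. At $\lambda=0$ the multiplier is frozen, and what remains is Floer's equation for $H_\eta=H+\eta\mu$. As $\eta$ varies, the $1$-periodic orbits of $H_\eta$ sweep out a curve. A \emph{fast-slow orbit} drifts along this curve in the direction $\eta'=-\bar\mu$, and finitely many times it jumps along a Floer cylinder.

Schecter and Xu \cite{SX} proved that, when ${\mc L}$ is replaced by a compact manifold, such orbits compute the Morse complex for small $\lambda$. They designed that problem as a model for the vortex equation, and they suggested that the equation itself would need an exchange lemma in infinite dimensions. We prove such a lemma and use it to settle the case of one multiplier. The following statements summarize Theorems \ref{main} and \ref{compact} and Corollary \ref{homology}. They hold under the assumptions (A1)--(A5) below, which we verify for generic data in the two standard examples.

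\begin{thm-no}
Every sequence of solutions of \eqref{rab} or \eqref{vor} between two fixed critical points, with $\lambda\to0$, has a subsequence that converges to a fast-slow orbit.
\end{thm-no}

\begin{thm-no}
If the indices of the two critical points differ by one, there are finitely many fast-slow orbits between them. For small $\lambda$ they are in canonical bijection with the solutions, and all these solutions are cut out transversally.
\end{thm-no}

\begin{cor-no}
In each action window, the count of fast-slow orbits defines a chain complex. For a hypersurface of restricted contact type its homology is Rabinowitz Floer homology. For the standard circle action on ${\mb C}^n$ it is vortex Floer homology.
\end{cor-no}

The limit complex does not involve the coupled equations. It is assembled from the periodic orbits of the Hamiltonians $H_\eta$ and from isolated Floer cylinders between them. Replacing $\mu$ by $\mu-c$ changes neither of these, so one family of Floer equations governs all the levels of $\mu$.

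We do not treat several multipliers or groups of higher rank. The derivation of the Verlinde algebra from vortices, which is the ultimate aim of \cite{SX}, is therefore not reached here for the Grassmannians $Gr(k,n)$ with $k>1$.

All data are smooth, and all chain complexes have ${\mb Z}_2$ coefficients.

\subsection{Outline}

Section \ref{sec:floer} puts the two equations in a common form and proves bounds that are uniform in $\lambda$. Section \ref{sec:fs} describes the curve of periodic orbits and the fast flow. Section \ref{sec:limit} contains the compactness and gluing theorems.

Three difficulties arise.
\begin{itemize}
\item Floer's equation has no flow, so one cannot follow an unstable manifold around a singular orbit, as is done in \cite{SX}. We replace the flow by the relation between the two ends of a long cylinder. Appendix \ref{app} shows that near any periodic orbit this relation is governed, up to an error that is exponentially small in $C^1$, by a finite-dimensional differential equation.
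\item Isolated fast-slow orbits pass through births and deaths of periodic orbits, where the linearized Floer operator is not Fredholm. There the finite-dimensional equation is the planar fold.
\item For the vortex equation on ${\mb C}^n$, the periodic orbits do not form a manifold, because branches bifurcate from the fixed point. We show that a visit to the fixed point always costs one unit of index.
\end{itemize}

\subsection{Motivation and earlier work}

Floer homology for \eqref{rab} is due to Cieliebak and Frauenfelder \cite{CF}; see also \cite{AF,AM}. For \eqref{vor} it was proposed in \cite{CGS} and constructed in \cite{Fr,Xu}. The limit $\lambda\to\infty$ leads to holomorphic curves in the symplectic quotient \cite{GS}, and its finite-dimensional model is studied in \cite{SX,FW}. Interest in the opposite limit comes from Witten's argument \cite{W} relating the quantum cohomology of Grassmannians to the Verlinde algebra. On the sphere that limit was determined by Gonz\'alez and Woodward \cite{GW}. We know of no earlier result on the cylinder, where the holonomy survives as a slow variable.

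The definition of fast-slow orbits and the index count for them follow \cite{SX}. Similar objects appear as the gradient staircases of \cite{HR}, and a recent finite-dimensional adiabatic limit is treated with the Conley index in \cite{P}. Handle-slides and birth-deaths in Floer theory were introduced by Floer \cite{Fl} and analyzed by Lee \cite{Lee}; in their work the parameter is constant along each cylinder.

Our exchange lemma combines two known ideas. One is the boundary value approach of Shilnikov and Deng \cite{D}, used for exchange lemmas in \cite{S} and for ill-posed lattice equations in \cite{HS}. The other is Mielke's use of maximal regularity to construct center manifolds for quasilinear elliptic equations \cite{M}. The parametrization of orbits by their action is taken from \cite{CJS}.

\section{The Floer complex of $({\mc F},\lambda)$}\label{sec:floer}

\subsection{A common form of the equations}

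Write $\epsilon=\lambda^2$, ${\mc A}_\eta={\mc F}(\cdot,\eta)$ and $X_\mu=J\nabla\mu$. We study
\begin{equation}\label{eq}
\partial_tu+J\partial_su+\nabla H_\eta(u)=\epsilon\,\Phi(u)X_\mu(u),\qquad \eta'=-\epsilon\bar\mu(u)
\end{equation}
in two cases.

\emph{Case R.} The group $G$ is trivial and $\Phi=0$. This is \eqref{rab}.

\emph{Case V.} The function $\mu$ is independent of $s$ and generates an action of $G=S^1$ that preserves $H$ and $J$. Either the action is free, or $X={\mb C}^n$ and $\mu=\pi|x|^2-1$. The function $\Phi(u)$ is the primitive of $\mu(u)-\bar\mu(u)$ on $S^1$ with mean zero.

Case V is \eqref{vor} in another gauge. Indeed, there is a unique function $\theta(t,s)$, with mean zero in $s$, such that $\eta=\Psi+\partial_s\theta$ is independent of $s$. It satisfies $\partial_t\theta=\epsilon\Phi$, and acting on $u$ by $\theta$ turns \eqref{vor} into \eqref{eq}.

We regard solutions as paths $z=(u,\eta)$ in $({\mc L}\times{\mb R})/G$. We allow $J$ to depend on $s$ and $\eta$, and also on the loop $u(t,\cdot)$ as an element of $L^2(S^1,{\mb R}^N)$, for an embedding $X\subset{\mb R}^N$. This dependence is $G$-invariant, has bounded derivatives of all orders, and gives uniformly equivalent metrics. The extra freedom is used only to prove genericity. The theorems apply to any $J$ that satisfies the assumptions.

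Along a solution,
\begin{equation}\label{energy}
-\frac{d}{dt}{\mc F}(z)=\|\nabla{\mc A}_\eta(u)\|^2_{L^2}+\epsilon\bar\mu(u)^2+\epsilon\|\partial_s\Phi(u)\|_{L^2}^2 .
\end{equation}
The critical points of ${\mc F}$ are the $1$-periodic orbits of $H_\eta$ with $\bar\mu=0$. For two critical points $p$ and $q$, let ${\mc M}^\lambda(p,q)$ be the set of solutions from $p$ to $q$, modulo translation in $t$.

\subsection{Uniform bounds}

Fix a compact interval of action values, the \emph{window}. Only critical points with action in the window are considered. We assume:
\begin{enumerate}
\item[(A1)] There are a compact set $K\subset X$ and a number $L$ such that, for $0<\lambda\le1$, all critical points and all solutions between them lie in
\[
{\mc K}=\{(u,\eta)\ |\ u(S^1)\subset K,\ |\eta|\le L\}.
\]
\end{enumerate}
All later assumptions and definitions refer only to objects in ${\mc K}$.

Here are the two standard examples.
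\begin{enumerate}
\item[(E1)] $X$ is the completion of a Liouville domain $K$, and $\mu_s=\chi(s)\mu_0$. The function $\mu_0$ is constant outside $K$, and $\mu_0^{-1}(0)$ is a regular level of restricted contact type in the interior of $K$. The function $\chi\ge0$ has integral one and support in $(0,\frac12)$, and $H_s=0$ for $s\in[0,\frac12]$. Outside $K$, $J$ is of contact type and $H$ is linear in the radial coordinate, with small positive mean slope. This is the setting of \cite{AF}, and the critical points correspond to leafwise intersections.
\item[(E2)] $X={\mb C}^n$ as in Case V, $K$ is a closed ball of radius greater than one, and $J=i$ outside $K$. Outside $K$ and near the origin,
\[
H=|x|^4+\sum_j m_j|x_j|^2,
\]
where the $m_j$ are distinct modulo $\pi$. Every Hamiltonian on ${\mb C}P^{n-1}$ lifts to such an $H$.
\end{enumerate}

\begin{lem}
Assumption (A1) holds in (E1) and (E2).
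\end{lem}

\begin{proof}
In (E1) the multiplier does not enter the equation for $u$ outside $K$, so the usual maximum principle applies. In (E2), outside $K$, we can write locally $u_j=e^{\tau-2m_jt}v_j$, where the $v_j$ are holomorphic and
\[
(\partial_t+i\partial_s)\tau=-2\pi\eta-4|u|^2+2\pi i\epsilon\Phi .
\]
The function $\log\sum_j|e^{-2m_jt}v_j|^2$ is subharmonic. Hence
\[
\Delta\log|u|\ge 2\pi\epsilon\mu(u)-4\partial_t|u|^2 ,
\]
and $|u|$ has no local maximum outside $K$.

Next, there are $\delta,C>0$ such that, for loops in $K$,
\begin{equation}\label{ps}
\|\nabla{\mc A}_\eta\|^2+\bar\mu^2\le\delta^2\quad\Longrightarrow\quad|\eta|\le C(1+|{\mc F}|).
\end{equation}
In (E1) this is the basic estimate of \cite{CF,AF}. In (E2), substituting $\partial_su=X_H+\eta X_\mu+O(\delta)$ in the action gives ${\mc F}=-\eta+O(1)$.

By \eqref{energy}, the set of times at which the hypothesis of \eqref{ps} fails has measure at most $({\mc F}(p)-{\mc F}(q))/(\epsilon\delta^2)$. Since $|\eta'|\le\epsilon\max_K|\mu|$, the resulting bound on $\eta$ is independent of $\epsilon$.
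\end{proof}

\begin{lem}\label{elliptic}
Consider the solutions of \eqref{eq} on the cylinder, with $0\le\epsilon\le1$, that lie in ${\mc K}$ and have action in the window. All their derivatives are uniformly bounded.
\end{lem}

\begin{proof}
The terms $\nabla H_\eta$ and $\Phi X_\mu$ are bounded. By \eqref{energy}, $du$ is bounded in $L^2$ on each cylinder of length one. Thus $t\mapsto(u(t,\cdot),\eta(t))\in L^2\times{\mb R}$ is uniformly H\"older continuous, and so is the dependence of $J$ on $t$.

If $du$ were unbounded, rescaling would produce a nonconstant holomorphic sphere in $K$, which is impossible. Higher derivatives are bounded by elliptic bootstrapping \cite{MS}, because the nonlocal coefficients are at least as regular as $u$.
\end{proof}

\section{The fast-slow system at $\lambda=0$}\label{sec:fs}

\subsection{The slow manifold}

The \emph{slow manifold} $\CF$ is the set of pairs $(u,\eta)$, modulo $G$, such that $u$ is a $1$-periodic orbit of $H_\eta$. For $x\in\CF$ let $A_x$ be the Hessian of ${\mc A}_\eta$. It is a self-adjoint operator with discrete spectrum. When $S^1$ acts freely on $u$, we restrict $A_x$ to the orthogonal complement of $X_\mu(u)$. We call $x$ \emph{degenerate} if $A_x$ has a kernel.

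For $X={\mb C}^n$ in Case V, the points $(0,\eta)$ belong to $\CF$, and we refer to each of them as \emph{the origin}. We assume:
\begin{enumerate}
\item[(A2)] Away from the origin, $\CF$ is cut out transversally, and so is a curve. On this curve $\eta$ has only nondegenerate critical points, and $\bar\mu$ has only simple zeros.
\item[(A3)] If the origin is degenerate at $\eta_0$, then the kernel is a complex line, and the Lyapunov--Schmidt reduction of ${\mc A}_{\eta_0}$ to it has a positive quartic term.
\end{enumerate}
The critical points of $\eta$ in (A2) are the \emph{folds}; they are the degenerate points away from the origin. The points in (A3) are the \emph{resonances}. We assume:
\begin{enumerate}
\item[(A4)] Each value of $\eta$ carries at most one fold, resonance or critical point of ${\mc F}$, and no fold is a critical point.
\end{enumerate}
The values of $\eta$ that carry such a point are called \emph{special}. There are finitely many.

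Let $i(x)\in{\mb Z}$ be the number of negative eigenvalues of $A_x$, defined up to a common constant by spectral flow \cite{RS}. It is locally constant at nondegenerate points. At a fold $x$, two arcs of $\CF$ meet, on the same side of $\eta(x)$. The \emph{lower branch} has index $i(x)$. The \emph{upper branch} has index $i(x)+1$, and has the larger action at each $\eta$.

The Hessian at the origin is increasing in $\eta$. So at a resonance $x$ the index of the origin drops from $i(x)+2$ to $i(x)$. By (A3), exactly one further arc of $\CF$ ends at $x$. It lies over $\eta<\eta(x)$, has index $i(x)$, and has smaller action than the origin at each $\eta$.

\subsection{The slow equation}

On $\CF$ we have $d{\mc F}=\bar\mu\,d\eta$. Thus the slow equation $\eta'=-\bar\mu$ moves in the direction of decreasing action. The folds and the critical points are strict local extrema of ${\mc F}|_{\CF}$. Near the origin, $\bar\mu<0$ and the slow motion increases $\eta$. It follows that
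\begin{equation}\label{finite}
\text{both $\eta$ and ${\mc F}$ have finite level sets on $\CF\cap{\mc K}$.}
\end{equation}

A critical point $p$ is an attractor or a repeller of the slow equation. Put
\[
|p|=\begin{cases} i(p)&\text{if $p$ is an attractor,}\\ i(p)+1&\text{if $p$ is a repeller.}\end{cases}
\]
For small $\epsilon>0$, the linearization of \eqref{eq} at $p$ has one eigenvalue of order $\epsilon$. Its sign is that of the linearized slow equation. Therefore the Fredholm index of a solution from $p$ to $q$ is $|p|-|q|$.

\subsection{The fast flow}

A \emph{fast orbit} is a nonconstant solution of \eqref{eq} with $\epsilon=0$, in ${\mc K}$ and with action in the window, modulo translation. By Lemma \ref{elliptic} and \eqref{finite}, it converges at its ends to points $x,y\in\CF$. The field $\partial_tu$ satisfies a linear Cauchy--Riemann equation, so its zeros are isolated \cite{FHS}. In particular a fast orbit does not meet $\CF$, and ${\mc F}$ has negative derivative along it.

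Appendix \ref{app} provides local unstable and stable manifolds ${\mc U}$ of $x$ and ${\mc S}$ of $y$. They are submanifolds of the space of pairs $(u,\eta)$ with $u$ of class $H^{3/2}$. We use them in two versions. With $\eta$ \emph{frozen}, they are the unstable and stable manifolds of the points $x$ and $y$. With $\eta$ \emph{free}, which requires nondegenerate ends, they are those of short arcs of $\CF$ through $x$ and $y$.

At a fold, an orbit that converges exponentially lies in the strong stable or unstable manifold. An orbit that converges more slowly lies in the center-stable or center-unstable manifold. In each case we take the manifold just named. At a resonance, (A3) makes the center direction attracting, so we take the center-stable manifold and the strong unstable manifold.

For large $R$, the fast orbit solves the boundary value problem
\begin{equation}\label{bvp}
z\ \text{solves \eqref{eq} with $\epsilon=0$ on }[-R,R],\qquad z(-R)\in{\mc U},\quad z(R)\in{\mc S}.
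\end{equation}
We call the orbit \emph{regular} if the linearization of \eqref{bvp} is onto.

This is the usual notion. The tangent spaces of ${\mc U}$ and ${\mc S}$ consist of the end values of linearized solutions on half-lines, in spaces with small exponential weights. Inhomogeneous terms can be solved away on those half-lines. So the linearization of \eqref{bvp} has the same kernel and cokernel as the linearized Floer operator on the whole cylinder, with these weights.

In particular, with $\eta$ frozen and modulo $G$, its index is $\su(x)-\st(y)$, where $\su$ and $\st$ are as follows.
\[
\begin{array}{l|cc}
\text{end point} & \su & \st\\ \hline
\text{nondegenerate, not the origin} & i & i\\
\text{fold, approached slowly} & i+1 & i\\
\text{fold, approached exponentially} & i & i+1\\
\text{the origin} & i-1 & i
\end{array}
\]
With $\eta$ free, the index is larger by one. A \emph{handle-slide} is a fast orbit at a nonspecial value with $\su(x)=\st(y)$. We assume:
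\begin{enumerate}
\item[(A5)] Fast orbits at special values are regular with $\eta$ frozen. All other fast orbits are regular with $\eta$ free. No handle-slide ends where another begins.
\end{enumerate}
The kernel always contains $\partial_tz$. Hence a fast orbit from $x$ to $y$ satisfies
\begin{equation}\label{drop}
\su(x)-\st(y)\ge1\ \text{ at special values},\qquad \su(x)-\st(y)\ge0\ \text{ at all others}.
\end{equation}

\begin{prop}\label{generic}
In (E1) and (E2), assumptions (A2)--(A5) hold for generic $(H,J)$.
\end{prop}

\begin{proof}
In (E2), the orbits near the origin and on $\partial K$ lie in the coordinate axes. Direct inspection gives (A2) for them, and gives (A3).

Along any other orbit, in either example, we may perturb the jets of $H$ freely on an interval of times $s$, subject only to $G$-invariance. Vectors that are independent in $\ker A_x$ are pointwise independent modulo the directions of $G$, because they solve a linear ordinary differential equation. We can therefore vary the gradient of ${\mc A}_\eta$ modulo the image of $A_x$, and its second and third derivatives on $\ker A_x$. Also $d\bar\mu\ne0$ at critical points. Distinct orbits with the same $\eta$ are disjoint modulo $G$ at each time $s$, so they can be perturbed independently. Transversality in jets now gives (A2) and (A4).

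Fix $H$, and let $z$ be a fast orbit. Consider the points $(t,s)$ at which $\partial_tu\neq0$ and $u$ lies in the interior of $K$. They are dense: the computation behind the maximum principle shows that $\partial_tu$ vanishes on any open set mapped into $\partial K$. In (E2) we may also require $u(t,s)\ne0$.

Since the action strictly decreases, $t\mapsto z(t)$ is an embedding in the space of $L^2$ loops modulo $G$. A variation of $J$ can therefore be localized at any one of these points $(t,s)$. An element of the cokernel that is orthogonal to all such variations vanishes on a dense set. So \eqref{bvp} is a submersion when $J$ is included among the unknowns.

The same holds for a pair of consecutive orbits, since their ranges of action are disjoint. The Sard--Smale theorem gives the regularity in (A5). It also shows that pairs of consecutive handle-slides form a manifold of dimension one. The group ${\mb R}^2$ of translations acts freely on this manifold, so it is empty.
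\end{proof}

\section{The adiabatic limit}\label{sec:limit}

From now on we assume (A1)--(A5).

\subsection{Fast-slow orbits}

Let $p\ne q$ be critical points. A \emph{fast-slow orbit} from $p$ to $q$ is a continuous map
\[
\Gamma:[{\mc F}(q),{\mc F}(p)]\to{\mc K}/G,\qquad {\mc F}(\Gamma(\ell))=\ell,
\]
with end points $q$ and $p$, such that $\{\ell\ |\ \Gamma(\ell)\notin\CF\}$ is a finite union of open intervals, each of which parametrizes a fast orbit. We traverse $\Gamma$ in the direction of decreasing action. Let ${\mc N}^0(p,q)$ be the set of fast-slow orbits.

The rest of $\Gamma$ consists of points and of \emph{slow arcs} in $\CF$, which we subdivide at the resonances. A slow arc has no fold or critical point in its interior, because these are local extrema of the action.

By \eqref{energy}, each element of ${\mc M}^\lambda(p,q)$ can also be parametrized by its action. Distance and convergence will always refer to the uniform metric on these parametrized paths. By Lemma \ref{elliptic} all the loops involved lie in a $C^\infty$-compact set, so the choice of norm on loops does not matter.

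\begin{prop}\label{classify}
If ${\mc N}^0(p,q)$ is nonempty, then $|p|-|q|\ge1$. If $|p|-|q|=1$, then every $\Gamma\in{\mc N}^0(p,q)$ avoids the origin, has no two consecutive fast orbits, and meets no critical point other than $p$ and $q$. Each of its fast orbits is of one of the following kinds:
\begin{enumerate}
\item a handle-slide;
\item an orbit that leaves a fold slowly, the fold having been reached along its lower branch;
\item an orbit that approaches a fold slowly, the fold then being left along its upper branch;
\item an orbit that starts at an attractor $p$, or ends at a repeller $q$.
\end{enumerate}
Problem \eqref{bvp} has index one, with $\eta$ free in case (1) and frozen in the other cases.
\end{prop}

\begin{proof}
Define the \emph{weight} of a slow arc to be the value of $\su$ at its interior points. There is at least one slow arc, since $\eta(p)\neq\eta(q)$.

Suppose that arcs of weights $m_-$ and $m_+$ are joined by a chain of $k\ge1$ fast orbits through the points $x_0,\dots,x_k$. The table and the description of $\CF$ give
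\begin{equation}\label{junction}
m_-\ge\su(x_0),\qquad \st(x_j)\ge\su(x_j)\quad(0<j<k),\qquad \st(x_k)\ge m_+,
\end{equation}
except that at a fold the relevant inequality may fail by one. The first fails only if the fold is reached along the lower branch and left slowly. The last fails only if the fold is approached slowly and left along the upper branch. By (A4), a chain contains at most one fold.

At a special value, \eqref{drop} and \eqref{junction} give $m_--m_+\ge k$ if there is no fold, and $m_--m_+\ge k-1$ if there is one. So $m_-\ge m_+$, with equality only in cases (2) and (3). At a nonspecial value we get $m_-\ge m_+$. Equality requires every member of the chain to be a handle-slide, and then $k=1$ by (A5).

Two arcs can meet without a chain only at a resonance $x$. The incoming weight is then $i(x)+1$ or $i(x)$, and the outgoing weight is $i(x)-1$. Thus the weight never increases along $\Gamma$.

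If $\Gamma$ begins with a slow arc, then $p$ is a repeller and the first weight is $|p|-1$. If it begins with a chain of length $k$, then the first weight is at most $i(p)-k\le|p|-1$. Equality requires that $p$ is an attractor and $k=1$. In the same way the last weight is at least $|q|$, with equality only for a slow arc into an attractor or a single fast orbit into a repeller. This proves $|p|-|q|\ge1$.

If $|p|-|q|=1$, all the inequalities used are equalities. It remains to exclude the origin. If $\Gamma$ first reaches it by a fast orbit, then the inequality \eqref{junction} at that point is strict. Otherwise $\Gamma$ first reaches it at a resonance $x$, along the arc of weight $i(x)$. The weight of the next arc, or the value of $\su$ for the next fast orbit, is then $i(x)-1$. In both cases an inequality is strict.
\end{proof}

\subsection{The chain complex}

The following is our main result.

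\begin{thm}\label{main}
There is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$ and all critical points $p\neq q$ in the window, the following hold.
\begin{enumerate}
\item If $|p|-|q|\le0$, then ${\mc M}^\lambda(p,q)$ is empty.
\item If $|p|-|q|=1$, then ${\mc N}^0(p,q)$ is finite, and the linearization of \eqref{eq} is onto at every element of ${\mc M}^\lambda(p,q)$. Assigning to a solution the nearest fast-slow orbit is a bijection
\[
{\mc M}^\lambda(p,q)\to{\mc N}^0(p,q).
\]
\end{enumerate}
\end{thm}

Let $CF^0$ be the ${\mb Z}_2$-vector space generated by the critical points in the window, graded by $|\cdot|$. Define
\[
\partial^0p=\sum_{|q|=|p|-1}\#{\mc N}^0(p,q)\,q .
\]

\begin{cor}\label{homology}
In (E1) and (E2) we have $\partial^0\circ\partial^0=0$. The homology of $CF^0$ is the Rabinowitz Floer homology, respectively the vortex Floer homology, in the given window.
\end{cor}

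\begin{proof}
Fix $\lambda<\lambda_0$. After an arbitrarily small perturbation of the data, the Floer complex of \eqref{eq} is defined. Its homology in the window does not depend on $\lambda$ or $J$, by the usual continuation argument \cite{CF,AF,AM,Xu}. By Theorem \ref{main}, the moduli spaces of index at most one are already compact and regular. A small perturbation does not change them. So the Floer differential is $\partial^0$.
\end{proof}

\subsection{The compactness theorem}

\begin{thm}\label{compact}
Let $\lambda_\nu\to0$ and $z_\nu\in{\mc M}^{\lambda_\nu}(p,q)$. Then a subsequence of $z_\nu$ converges to an element of ${\mc N}^0(p,q)$.
\end{thm}

\begin{proof}
Let $\Gamma_\nu$ be $z_\nu$ parametrized by action. Lemma \ref{elliptic} has the following consequence. If $z_\nu(t_\nu)\to y\notin\CF$, then a subsequence of $z_\nu(t_\nu+\cdot)$ converges in $C^\infty_{loc}$ to a fast orbit through $y$.

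We claim that the $\Gamma_\nu$ are equicontinuous. If not, there are intervals $I_\nu$, shrinking to a point $\ell$, whose images have diameter bounded below. A subsequence of the images converges to a continuum in ${\mc F}^{-1}(\ell)$ with more than one point. By \eqref{finite}, it contains a point $y\notin\CF$. The action has negative derivative along the limiting fast orbit through $y$. So the time intervals that correspond to $I_\nu$ have lengths tending to zero, and the diameters tend to zero too. This contradiction proves the claim.

By the Arzel\`a--Ascoli theorem, a subsequence converges to a continuous path $\Gamma$ with ${\mc F}(\Gamma(\ell))=\ell$. If $\Gamma(\ell)\notin\CF$, the limiting fast orbit through $\Gamma(\ell)$ lies on $\Gamma$. It fills the component of $\{\Gamma\notin\CF\}$ that contains $\ell$.

We must show that there are finitely many such components. Suppose that they accumulate at $\ell$. Then the corresponding fast orbits shrink to $x=\Gamma(\ell)\in\CF$. The two ends of each are distinct points of $\CF$ with the same $\eta$, so $x$ is degenerate. Since degenerate points are isolated, the components do not accumulate elsewhere near $\ell$.

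Hence, on one side of $\ell$, there are two successive fast orbits close to $x$, joined by a path in $\CF\setminus\{x\}$ close to $x$. If $x$ is a fold, each of them goes from the upper branch to the lower one. If $x$ is a resonance, each goes from the origin to the bifurcating arc. In neither case can the end of the first be joined to the start of the second without passing through $x$. This is a contradiction.
\end{proof}

\subsection{Gluing}

\begin{thm}\label{glue}
Let $|p|-|q|=1$ and $\Gamma\in{\mc N}^0(p,q)$. There is $\delta>0$ such that, for all small $\lambda$, exactly one element of ${\mc M}^\lambda(p,q)$ is within distance $\delta$ of $\Gamma$. It converges to $\Gamma$ as $\lambda\to0$, and the linearization of \eqref{eq} along it is onto.
\end{thm}

\begin{proof}
We use Proposition \ref{classify} throughout, and the notation of the Exchange Lemma (Theorem \ref{exchange}). Since $\Gamma$ avoids the origin, the pairs $(u,\eta)$ near $\Gamma$, with $u$ of class $H^{3/2}$, form a Hilbert manifold ${\mc Y}$ modulo $G$.

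\emph{Step 1. Cutting $\Gamma$.} Choose action values $\ell_1>\dots>\ell_N$. One of them lies in each fast orbit of $\Gamma$, and the others lie in the interiors of slow arcs. Let $z^0_j$, defined on $[-R,R]$, be the solution at $\epsilon=0$ along $\Gamma$ with ${\mc F}(z_j^0(0))=\ell_j$. We call $z_j^0$ a \emph{link}. A \emph{fast link} is a piece of a fast orbit, and a \emph{slow link} is constant.

The links cut $\Gamma$ into $N+1$ \emph{passages}. With enough slow links and with $R$ large, each passage lies in one of the neighborhoods $N_x$ of Appendix \ref{app}, and is of one of the following types.
\begin{enumerate}
\item[(a)] The point $x$ is nondegenerate. The passage contains a slow arc of positive length, and $\bar\mu\ne0$ near it.
\item[(b)] The point $x$ is a fold. The passage starts at a slow link on the lower branch, follows that branch to $x$, and leaves $x$ slowly along a fast orbit.
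\item[(c)] The time reversal of (b), with the upper branch.
\item[(d)] The point $x$ is $p$ or $q$, and the passage is the first or the last.
\end{enumerate}
Each passage has an \emph{entrance manifold} ${\mc S}$ and an \emph{exit manifold} ${\mc U}$, except that the first has no entrance and the last has no exit. They are the local stable and unstable manifolds at $\epsilon=0$ that contain its end points. We take $\eta$ frozen at the fast ends in (b), (c) and (d), and free at all other ends.

\emph{Step 2. The passages for $\epsilon>0$.} We claim that each passage has a family of nearby solutions of \eqref{eq}, of variable length, with the following properties. The family is parametrized by a product $B^-\times B^+$ of small balls in Hilbert spaces. The maps $\pi^-_\epsilon$ and $\pi^+_\epsilon$ that give the two end points converge in $C^1$ as $\epsilon\to0$. The limit $\pi_0^-$ is a chart $B^-\to{\mc S}$, and the limit $\pi_0^+$ is a chart $B^+\to{\mc U}$.

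In case (a), the center manifold has the coordinate $\eta$ at each $\epsilon$. The flow on it is $\eta'=\epsilon m(\eta,\epsilon)$ with $m\neq0$. Take $(\eta_-,a)$ as coordinates on $B^-$, and $(\eta_+,b)$ on $B^+$. Let $T$ be the time that the center flow takes from $\eta_-$ to $\eta_+$. It is of order $1/\epsilon$, and its derivatives are $O(1/\epsilon)$. By part (3) of the Exchange Lemma, the end points of the solution with these data are
\[
\Pi^s((\eta_-,\epsilon),a)+o(1)\qquad\text{and}\qquad\Pi^u((\eta_+,\epsilon),b)+o(1),
\]
where the errors are small in $C^1$. This is the claim.

In case (b), the center manifold has coordinates $(\xi,\eta)$. By (A2) and (A4) the flow on it is
\[
\xi'=f(\xi,\eta,\epsilon),\qquad \eta'=\epsilon m(\xi,\eta,\epsilon),
\]
where, at the fold, $f=f_\xi=0$ and $f_{\xi\xi}f_\eta m\ne0$. The lower branch is the attracting one, and the slow motion is toward the fold.

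We use the theorem of Krupa and Szmolyan \cite[Theorem 2.1]{KS}. For such a system, consider the transition map from a section $\eta={\rm const}$ across the attracting branch to a section $\xi={\rm const}$ beyond the fold. For small $\epsilon>0$ this map is defined, its values satisfy $\eta=\eta(x)+O(\epsilon^{2/3})$, and its derivative is $O(e^{-\kappa/\epsilon})$ for some $\kappa>0$.

Take $(\xi_-,\eta_-,a)$ as coordinates on $B^-$, and $(\xi_+,b)$ on $B^+$. Follow the center flow from $(\xi_-,\eta_-)$ until it reaches $\xi=\xi_+$, at time $T$ and at the point $(\xi_+,\eta_+)$. The map from $(\xi_-,\eta_-)$ to a fixed section further along the attracting branch has derivative $O(1/\epsilon)$. Therefore $\eta_+\to\eta(x)$ in $C^1$, as a function of $(\xi_-,\eta_-,\xi_+)$.

The time $T$ is of order $1/\epsilon$. The speed at the exit is bounded below, so the derivatives of $T$ are $O(e^{\gamma T})$. Since $\gamma<\sigma/4$, the errors in the Exchange Lemma again tend to zero in $C^1$. The limits of the end points are
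\[
\Pi^s((\xi_-,\eta_-,0),a)\qquad\text{and}\qquad\Pi^u((\xi_+,\eta(x),0),b).
\]
The first is a chart of the stable manifold of the lower branch. The second is a chart of the center-unstable manifold of the fold, with $\eta$ frozen. Case (c) is the same with time reversed.

In case (d), consider $p$; the point $q$ is treated by time reversal. The center flow has a hyperbolic zero at $\eta(p)$ for small $\epsilon>0$. By part (2) of the Exchange Lemma, the solutions in $N_p$ that converge to $p$ in backward time end at the points $\Pi^u((\eta_+,\epsilon),b)$. Here $\eta_+=\eta(p)$ if $p$ is an attractor, and $\eta_+$ is a free parameter if $p$ is a repeller. These maps converge in $C^1$, and the claim is proved.

\emph{Step 3. Matching.} The unknowns are the parameters $v_0,\dots,v_N$ of the passages, and paths $z_j$ near $z_j^0$ in the space $W([-R,R])$ of Appendix \ref{app}. In Case V we fix the action of $G$ on $z_j$ by one linear condition. Consider the equations, for $1\le j\le N$,
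\begin{equation}\label{match}
\begin{gathered}
z_j\ \text{solves \eqref{eq}},\qquad {\mc F}(z_j(0))=\ell_j,\\
z_j(-R)=\pi^+_\epsilon(v_{j-1}),\qquad z_j(R)=\pi^-_\epsilon(v_j)\quad\text{in }{\mc Y}.
\end{gathered}
\end{equation}
In charts they read ${\mc G}_\epsilon=0$, for a map ${\mc G}_\epsilon$ between Hilbert spaces. By Step 2, ${\mc G}_\epsilon\to{\mc G}_0$ in $C^1$ near the zero of ${\mc G}_0$ defined by $\Gamma$.

At $\epsilon=0$ the two ends of each passage are independent. So ${\mc G}_0$ is a product over the links. Its $j$th factor is problem \eqref{bvp} together with the condition ${\mc F}(z_j(0))=\ell_j$.

For a fast link, the linearization of \eqref{bvp} is onto with one-dimensional kernel, by (A5) and Proposition \ref{classify}. If $\eta$ is frozen at one end and free at the other, the problem is equivalent to the frozen one. The kernel is spanned by $\partial_tz_j^0$, on which $d{\mc F}\neq0$.

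For a slow link at $y$, the tangent space of ${\mc U}$ is the sum of $T_y\CF$ and the negative spectral subspace of $A_y$. The tangent space of ${\mc S}$ is the sum of $T_y\CF$ and the positive one. Expansion in eigenvectors shows that the linearization is onto, with kernel $T_y\CF$. On this line too $d{\mc F}\ne0$.

Hence the derivative of ${\mc G}_0$ is invertible. For small $\epsilon$, the implicit function theorem gives exactly one zero of ${\mc G}_\epsilon$ in a fixed neighborhood, and the derivative there is invertible. This zero tends to that of ${\mc G}_0$ as $\epsilon\to0$.

Concatenating its links and passages gives a solution from $p$ to $q$, which is smooth by elliptic regularity. Its links converge to those of $\Gamma$. Its passages shadow center trajectories that converge to those of $\Gamma$. So it converges to $\Gamma$.

\emph{Step 4. Uniqueness.} Let $\epsilon_\nu\to0$, and let $z_\nu$ be any solutions that converge to $\Gamma$. We show that they are eventually the solutions of Step 3. The existence of $\delta$ then follows by contradiction.

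Let $t_{j,\nu}$ be the time at which $z_\nu$ has action $\ell_j$. By Lemma \ref{elliptic}, the shifted solutions $z_\nu(t_{j,\nu}+\cdot)$ converge on $[-R,R]$ to $z_j^0$ in $C^\infty$, modulo $G$. By uniform convergence, the part of $z_\nu$ between two links lies in the corresponding $N_x$.

In cases (a), (b) and (c), $\eta$ changes by a definite amount on this part, so its length $T_\nu$ tends to infinity. By the Exchange Lemma it has data $(c_\nu,a_\nu,b_\nu)$, and its end points are
\[
\Pi^s(c_\nu,a_\nu)+o(1)\qquad\text{and}\qquad\Pi^u(\varphi_{T_\nu}c_\nu,b_\nu)+o(1).
\]
These end points converge, and $\Pi^s$ and $\Pi^u$ are embeddings. Hence $a_\nu$, $b_\nu$ and both ends of the center trajectory converge to the values for $\Gamma$. The center trajectory stays near $x$, and there it crosses the exit section only once. So this part of $z_\nu$ belongs to the family of Step 2, with parameters tending to those of $\Gamma$.

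In case (d) the same follows from part (2) of the Exchange Lemma. Thus $z_\nu$ defines a zero of ${\mc G}_{\epsilon_\nu}$ in the neighborhood where the zero is unique.

\emph{Step 5. Transversality.} Let $z$ be the glued solution, and let $\zeta$ be a decaying solution of the linearized equation, modulo $G$. On the $j$th link, subtract a multiple $\tau_j\partial_tz$ from $\zeta$ so that the condition on the action holds to first order.

On each passage, $\zeta$ is a first variation of the solutions described by the Exchange Lemma. Moving the two ends of the passage along $z$ is another such variation, in which $T$ changes. The pair $(c,T)$ and the center parameters of Step 2 determine each other. We obtain an element of the kernel of $D{\mc G}_\epsilon$, which must vanish.

This means that all the $\tau_j$ are equal and that $\zeta=\tau_1\partial_tz$. The linearized operator has index one and a one-dimensional kernel, so it is onto.
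\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are finitely many critical points in the window, so we may fix $p$ and $q$. Part (1) follows from Theorem \ref{compact} and Proposition \ref{classify}.

Let $|p|-|q|=1$, and let $\Gamma_\nu$ be a sequence in ${\mc N}^0(p,q)$. By Theorem \ref{glue} there are solutions with $\lambda_\nu\to0$ within distance $1/\nu$ of $\Gamma_\nu$. By Theorem \ref{compact}, a subsequence of $\Gamma_\nu$ converges to some $\Gamma\in{\mc N}^0(p,q)$.

Let $\delta$ be the constant of Theorem \ref{glue} for $\Gamma$, and suppose that $\Gamma_\nu$ is within $\delta/2$ of $\Gamma$. For small $\lambda$, the solutions glued from $\Gamma_\nu$ and from $\Gamma$ then coincide. Letting $\lambda\to0$ gives $\Gamma_\nu=\Gamma$. Hence ${\mc N}^0(p,q)$ is finite.

For small $\lambda$, Theorem \ref{compact} shows that every solution is close to one of its elements. Theorem \ref{glue} now gives the bijection and the transversality.
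\end{proof}

\appendix

\section{An exchange lemma for Floer's equation}\label{app}

Let $E_0$, $E$ and $E_1$ be the spaces of maps $S^1\to{\mb R}^{2n}$ of class $H^1$, $H^{3/2}$ and $H^2$, where $2n=\dim X$. For an interval $I$, put
\[
W(I)=H^1(I,E_0)\cap L^2(I,E_1)\subset C^0(I,E).
\]
Finite-dimensional variables are measured in $H^1(I)$.

Fix $x\in\CF$. Write nearby loops by means of the exponential map along $x$, and adjoin the equation $\epsilon'=0$. Then \eqref{eq} takes the form
\[
z'={\sf a}(z)z+{\sf b}(z).
\]
Since $H^1(S^1)$ is a Banach algebra, ${\sf a}$ is a smooth map from a ball in $E_0\times{\mb R}^2$ to the bounded operators $E_1\to E_0$. Likewise ${\sf b}$ is smooth with values in $E_0\times{\mb R}^2$. So the right side defines a smooth map from a ball in $W(I)$ to $L^2(I,E_0\times{\mb R}^2)$, for intervals of length one.

If $S^1$ acts freely at $x$, we work in the slice orthogonal to $X_\mu$. This subtracts a scalar multiple of $X_\mu$ from the right side and preserves its form.

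Let $c\in{\mb R}^m$ consist of the component in $\ker A_x$, the difference $\eta-\eta(x)$, and $\epsilon$. Let $w$ be the component orthogonal to $\ker A_x$. After a linear function of $c$ is subtracted from $w$, the equation becomes
\begin{equation}\label{normal}
c'=Nc+f(c,w),\qquad w'=-Aw+g(c,w).
\end{equation}
Here $N$ is nilpotent, $A$ is the invertible part of $A_x$, and $f$ and $g$ vanish to second order. Let $P^s$ and $P^u$ be the positive and negative spectral projections of $A$. Choose $\alpha>0$ so that $A$ has no spectrum in $[-5\alpha,5\alpha]$.

We modify \eqref{normal} by replacing $c$ with $\chi(c)$ in $f$ and $g$. The map $\chi$ is smooth, equals the identity for $|c|\le r$, and satisfies $|\chi|\le2r$ and $|D\chi|\le2$. A solution $z=(c,w)$ of the modified equation is \emph{small} if $\|w\|_{W(I')}\le r$ on each interval $I'$ of length one. It solves \eqref{eq} as long as $|c|\le r$. Norms of values at a single time are taken in $E$.

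\begin{thm}[Exchange Lemma]\label{exchange}
For each $k\ge2$ there is $\sigma>0$ with the following property. For all sufficiently small $\gamma\in(0,\sigma/4)$, one can choose the norm on ${\mb R}^m$ and radii $0<r'<r$ so that the following hold.
\begin{enumerate}
\item The small solutions on ${\mb R}$ are the paths $z_c(t)=(\varphi_tc,h(\varphi_tc))$. Here $\varphi$ is a $C^k$ flow on ${\mb R}^m$ with $|D\varphi_t|\le Ce^{\gamma|t|}$, and $h:{\mb R}^m\to E$ is a $C^k$ map with $h(0)=0$ and $Dh(0)=0$.

\item For $c\in{\mb R}^m$ and $a\in P^sE$ with $\|a\|<r'$, there is a small solution on $[0,\infty)$ with $P^sw(0)=a$, at distance $O(e^{-\sigma t})$ from $z_c(t)$. Every small solution on $[0,\infty)$ with $\sup\|w(t)\|<r'$ arises in this way.

Its initial point $\Pi^s(c,a)$ is a $C^k$ function with bounded derivatives. Near $(0,0)$, $\Pi^s$ is an embedding. There the image of $D\Pi^s$ consists of the initial values of linearized solutions that are $O(e^{2\gamma t})$.

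The same holds in backward time, for a map $\Pi^u(c,b)$ with $b\in P^uE$.

\item Let $T\ge2$. Consider the small solutions on $[0,T]$ for which $a=P^sw(0)$ and $b=P^uw(T)$ have norm less than $r'$. They are parametrized bijectively by $(c,a,b)$, in such a way that
\begin{equation}\label{shadow}
\|z(t)-z_c(t)\|\le Ce^{-4\alpha\min(t,T-t)}\big(\|a-P^sh(c)\|+\|b-P^uh(\varphi_Tc)\|\big)
\end{equation}
and
\[
z(0)=\Pi^s(c,a)+e_0,\qquad z(T)=\Pi^u(\varphi_Tc,b)+e_1 .
\]
The errors $e_0$ and $e_1$, and their first derivatives with respect to $(c,a,b,T)$, are $O(e^{-\sigma T})$.
\end{enumerate}
\end{thm}

The graph of $h$ is the center manifold. The local stable and unstable manifolds used above are the images under $\Pi^s$ and $\Pi^u$ of the corresponding sets for the flow $\varphi$.

We apply the theorem with a fixed large $k$. We let $N_x$ be a neighborhood of $x$, in the $H^2$ norm, that is small compared with $r'$. For small $\epsilon$, a solution of \eqref{eq} in $N_x$ is then small. By \eqref{shadow}, its center trajectory stays in the region where $|c|\le r$ and where $\Pi^s$ and $\Pi^u$ are embeddings. The same is true of a solution whose data and center trajectory are close to those of a solution in $N_x$.

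\begin{proof}
\emph{Step 1. The basic estimate.} Let $I=[-T_-,T_+]$ contain $0$ and have length at least one. For $\beta\ge0$ put
\[
\|z\|_\beta=\sup_{I'}e^{-\beta\,{\rm dist}(0,I')}\|z\|_{W(I')},
\]
where $I'$ runs over the subintervals of length one. For inhomogeneous terms we use the same notation, with $L^2(I',E_0)$ in place of $W(I')$. Consider the linear problem
\[
c'=F_1,\quad w'+Aw=F_2,\qquad c(0)=c_0,\quad P^sw(-T_-)=a,\quad P^uw(T_+)=b .
\]
Expansion in eigenvectors of $A$ gives, for $0\le\beta\le4\alpha$,
\[
\|w\|_\beta\le C\big(e^{-\beta T_-}\|a\|+e^{-\beta T_+}\|b\|+\|F_2\|_\beta\big).
\]
For $\beta>0$, integration gives $\|c\|_\beta\le C(|c_0|+\beta^{-1}\|F_1\|_\beta)$. The constants are independent of $I$.

Given $\gamma$, choose the norm on ${\mb R}^m$ so that $|N|$ is much smaller than $\gamma$. Then choose $r$. On paths with $\|w\|_0\le r$, the modified maps $f$ and $g$ have size $O(r^2)$ and Lipschitz constant $O(r)$ on each interval of length one. This is where the quasilinear form is used: the coefficient ${\sf a}(z)$ is estimated in $C^0(I',E_0)$, and the factor it multiplies in $L^2(I',E_1)$.

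For small $r$, and $\|a\|,\|b\|$ at most a small multiple of $r$, substitution in the linear problem therefore preserves the set $\{\|w\|_0\le r\}$. It is a contraction for each norm $\|\cdot\|_\beta$ with $\gamma\le\beta\le4\alpha$. So there is exactly one small solution with the data $(c_0,a,b)$. Moreover, any two small solutions on $I$ satisfy
\begin{equation}\label{basic}
\|z-\tilde z\|_\beta\le C\big(|c(0)-\tilde c(0)|+e^{-\beta T_-}\|a-\tilde a\|+e^{-\beta T_+}\|b-\tilde b\|\big)
\end{equation}
for $\gamma\le\beta\le4\alpha$. The same estimate holds for solutions of the linearized equation along a small solution. We take $r'$ to be half the radius allowed for $a$ and $b$.

\emph{Step 2. Derivatives.} Multiply the right side of the modified equation by $1+\varsigma$, where $|\varsigma|\le r$. This rescales time, and it preserves the estimates of Step 1. It lets us differentiate with respect to the length of the interval while $I$ stays fixed.

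By the implicit function theorem, the solution depends smoothly on $(c_0,a,b,\varsigma)$. A derivative of order $j$ solves the linearized problem, with an inhomogeneous term that is a sum of bounded multilinear expressions in derivatives of lower order. By induction it is bounded in $\|\cdot\|_{j\gamma}$, uniformly in $I$, as long as $j\gamma\le4\alpha$. We take $\gamma$ small enough to allow $j\le k+2$.

We shall use the interpolation inequality
\begin{equation}\label{interp}
\|F\|_{C^j}\le C\|F\|_{C^0}^{1/(j+1)}\|F\|_{C^{j+1}}^{j/(j+1)} .
\end{equation}
It holds for maps between Banach spaces, with the left side taken on a smaller ball, as one sees by restricting to line segments.

\emph{Step 3. The center manifold.} Take the solutions on $[-T,T]$ with the data $(c,0,0)$. By \eqref{basic} with $\beta=4\alpha$, they converge on compact intervals as $T\to\infty$. The limit $z_c$ is the only small solution on ${\mb R}$ whose center component at time zero is $c$. By this uniqueness, the $z_c$ define a flow on a graph.

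By Step 2 and \eqref{interp}, the convergence holds in $C^{k+1}$ with respect to $(c,\varsigma)$. This gives the smoothness of $\varphi$ and $h$, and the bounds $|D^j\varphi_t|\le Ce^{j\gamma|t|}$ for $j\le k+1$. The linear part of \eqref{normal} is block diagonal, so $Dh(0)=0$. This proves (1).

\emph{Step 4. Long cylinders.} Given $(c,a,b,T)$, let $z$ be the small solution on $[0,T]$ with boundary data $a$ and $b$, whose center component at time $T/2$ is $\varphi_{T/2}c$. By Step 1 this is a bijective parametrization. Estimate \eqref{basic}, based at $T/2$ and with $\beta=4\alpha$, gives \eqref{shadow}.

Let $\tilde z$ be the solution with data $(c,a,\tilde b,\tilde T)$, where $\tilde T\ge T$. By \eqref{shadow}, both $z$ and $\tilde z$ are within $Ce^{-2\alpha T}$ of $z_c$ at time $T/2$. Apply \eqref{basic} on $[0,T/2]$, based at $T/2$, with $\beta=\gamma$. The stable data at time zero agree, so
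\[
\|z(0)-\tilde z(0)\|\le Ce^{\gamma T/2}e^{-2\alpha T}\le Ce^{-\alpha T}.
\]
Therefore $z(0)$ converges as $T\to\infty$, to a limit $\Pi^s(c,a)$ that is independent of $b$. We have $\|e_0\|\le Ce^{-\alpha T}$.

By Steps 2 and 3, the derivatives of $z(0)$ of order at most $k+1$, with respect to $(c,a,b,T)$, are $O(e^{C_k\gamma T})$. The constant $C_k$ depends only on $k$. Apply \eqref{interp} to the difference between the values of $z(0)$ for the lengths $T$ and $T+1$. Its $C^k$ norm is $O(e^{-\sigma T})$, with $\sigma=\alpha/(2k+2)$, provided that $C_k\gamma\le\sigma$. Summing these differences shows that $\Pi^s$ is $C^k$ with bounded derivatives, and gives the estimate for the derivatives of $e_0$.

The argument for $\Pi^u$ and $e_1$ is symmetric. It is carried out with $\varphi_Tc$ as the variable, and the return to $c$ costs a factor $O(e^{\gamma T})$. We absorb this factor by halving $\sigma$. This proves (3).

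\emph{Step 5. Half-cylinders.} Letting $T\to\infty$ in Step 4 gives the solution in (2), and \eqref{shadow} gives its decay.

Conversely, let $z$ be a small solution on $[0,\infty)$ with $\sup\|w(t)\|<r'$. By (3) we have $z(0)=\Pi^s(c_T,a)+O(e^{-\sigma T})$, and the points $c_T$ are bounded by \eqref{shadow}. Passing to a subsequence, we get $z(0)=\Pi^s(c,a)$ for some $c$. By \eqref{basic}, with $T_-=0$ and $T_+\to\infty$, a small solution on $[0,\infty)$ is determined by $(c(0),a)$. So $z$ is the solution already constructed.

Finally, $D\Pi^s(0,0)$ is the inclusion of ${\mb R}^m\oplus P^sE$, so $\Pi^s$ is an embedding near $(0,0)$. By \eqref{basic} with $\beta=\gamma$, the variations of the half-line solutions are $O(e^{\gamma t})$. By its linearized version with $\beta=4\alpha$, a linearized solution that is $O(e^{2\gamma t})$ is determined by the components of its initial value in ${\mb R}^m\oplus P^sE$. This identifies the image of $D\Pi^s$, and completes the proof of (2).
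\end{proof}

\end{document}
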